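\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short proof that many $p$-adic odd zeta values\\ are irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime. We show that at least $\frac1{30}\sqrt{s/p}$ of the $p$-adic zeta values $\zeta_p(3),\zeta_p(5),\dots,\zeta_p(s)$ are irrational once the odd integer $s$ is large. This contains the theorem of Lai and Sprang, whose lower bound has order $\sqrt{s/\log s}$. The proof is elementary. The pigeonhole principle provides a $p$-adically small auxiliary function. If few zeta values were irrational, this function would have more zeros than a difference equation allows.
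\end{abstract}

\section{Introduction}

Ap\'ery \cite{Ap79} proved that $\zeta(3)$ is irrational, and Rivoal and Ball--Rivoal \cite{Riv00,BR01} proved the same for infinitely many odd zeta values. Better counts came from the elimination technique of Zudilin \cite{Zud18}, Sprang \cite{Spr18} and Fischler--Sprang--Zudilin \cite{FSZ19}, in which several linear forms are combined so that prescribed zeta values drop out. With it, Lai and Yu \cite{LY20} found at least $1.19\sqrt{s/\log s}$ irrational numbers among $\zeta(3),\zeta(5),\dots,\zeta(s)$ for large odd $s$. Fischler \cite{Fis21} reached the same order of magnitude for the dimension of their $\Q$-span by means of Siegel's lemma. Recently, Hankel determinants have given a further gain.

\begin{theorem*}[Fischler--Lai--Sprang--Zudilin, \cite{FLSZ26}]
If $s$ is odd and large enough, the list $\zeta(3),\zeta(5),\dots,\zeta(s)$ has at least $2.78\sqrt{s\log\log s/\log s}$ irrational entries.
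\end{theorem*}

Now fix a prime $p$. The $p$-adic zeta values are the numbers $\zeta_p(j):=L_p(j,\omega^{1-j})\in\Q_p$ for integers $j\ge2$, where $L_p$ denotes the Kubota--Leopoldt $L$-function and $\omega$ the Teichm\"uller character. They vanish for even $j$, and we are interested in
\[
\mathcal N_p(s):=\#\{\text{odd } j\in[3,s] \mid \zeta_p(j)\notin\Q\}.
\]
Calegari \cite{Cal05} showed that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational. Sprang \cite{Spr20} proved a $p$-adic analogue of the Ball--Rivoal theorem, which gives $\mathcal N_p(s)\gg\log s$ for every $p$; see also \cite{Lai24}. The elimination technique was brought to this setting by Lai and Sprang.

\begin{theorem*}[Lai--Sprang, {\cite[Theorem 1.1]{LS23}}]
Put $l_2=3$, $l_3=2$, $l_p=1$ for $p\ge5$, and
\[
c_p=\sqrt{\frac{4\zeta(2)\zeta(3)}{\zeta(6)}\cdot
\frac{\bigl(l_p+\frac1{p-1}\bigr)\log p-1-\log2}{p^{l_p-2}(p^2-p+1)}}.
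\]
Given $\varepsilon>0$, all large odd $s$ satisfy $\mathcal N_p(s)\ge(c_p-\varepsilon)\sqrt{s/\log s}$.
\end{theorem*}

Asai \cite[\S1]{Asa26} reports that Davidson has announced the algebraic independence of the $p$-adic odd zeta values, drawing on the new theory of arithmetic tensor geometry, and treats this as awaiting confirmation. We have not seen that work and do not use it. Our aim is a short elementary proof of the theorem of Lai--Sprang. The argument turns out to remove the logarithm as well.

\begin{theorem}\label{thm:main}
Let $p$ be a prime. Every sufficiently large odd integer $s$ satisfies
\[
\mathcal N_p(s)\ge\frac1{30}\sqrt{\frac sp}.
\]
In particular, the theorem of Lai--Sprang holds, even with $c_p$ replaced by an arbitrary constant.
\end{theorem}

\begin{remark}
The proof quotes three classical facts: the vanishing of $\zeta_p(j)$ for even $j$, the limit formula \eqref{eq:KL} for $\zeta_p(j)$, and the bound $\operatorname{lcm}(1,\dots,n)\le3^n$. In contrast to \cite{LS23}, it needs no $p$-adic Hurwitz zeta functions or Bernoulli functionals, no auxiliary primes in arithmetic progressions, no prime number theorem, and no asymptotics for the values of Euler's totient function.
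\end{remark}

The main new ingredient is elimination with \emph{polynomial} weights. We take a generating series $g$ of the $p$-adic zeta values and consider
\[
F(x)=Q_1(x)g(x)+Q_2(x)g(2x)+\dots+Q_B(x)g(Bx)
\]
near the points $0,1,\dots,n$. In \cite{FSZ19,LY20,LS23,FLSZ26}, the elimination uses constant weights and one rational function common to all $b$. In \cite{LS23} that function has on the order of $B^2n$ zeros at fractions, and their arithmetic cost is the source of the logarithm. Here each $g(bx)$ has its own multiplier $Q_b$, of degree only $O(Bn)$. All denominators and all losses in size are then $\exp(O(Bn\log s))$, whereas the $p$-adic gain is exponential in $B^2n$. Since $B$ is of order $\sqrt s$, very rough estimates suffice.

The other ideas have precedents. The use of dilations, and of zeros that cancel the denominators of harmonic sums, comes from \cite{Zud18,Spr18,FSZ19,LY20}. Non-explicit constructions were applied to zeta values in \cite{Fis21}. Binomial polynomials in auxiliary functions go back to Fel'dman \cite{Fel68}, and auxiliary functions that are made small without prescribing zeros to Waldschmidt \cite{Wal81}. Lemma \ref{lem:int} is known; compare \cite{Far19} and the denominator estimates in \cite{Fis21}. Our zero estimate is a difference analogue of Shidlovsky's lemma. It ends by observing that a difference equation has no rational solution, as do the non-vanishing arguments in \cite[\S5]{FLSZ26} and \cite[Lemma 4.2]{Li26}.

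\bigskip

Section \ref{sec:prelim} introduces $g$, proves the zero estimate and treats integer-valued polynomials. In section \ref{sec:aux} we construct $F$ and describe its Taylor expansions in terms of certain rational numbers. These numbers are estimated in section \ref{sec:estimates}. In section \ref{sec:proof} we show that they vanish and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

This section contains three lemmas that do not involve any rationality assumption. We write $\Delta f(x):=f(x+1)-f(x)$. We denote by $\Lambda:=\Z_p[[px]]$ the ring of power series $\sum_i u_ix^i$ with $u_i\in p^i\Z_p$. Its elements are analytic functions on $\Z_p$.

\subsection{A generating series}

The construction of Kubota and Leopoldt \cite{KL64} (see also \cite[\S11.3]{Coh07}) gives, for every integer $j\ge2$,
\begin{equation}\label{eq:KL}
(j-1)\zeta_p(j)=\lim_{r\to\infty}\frac1{p^r}\sum_{\substack{0<t<p^r\\ p\nmid t}}t^{1-j}.
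\end{equation}

\begin{definition}
We put
\[
g(x):=\sum_{i\ge0}\gamma_ix^i,\qquad\text{where}\quad \gamma_i:=(-1)^ip^{i+1}(i+1)\,\zeta_p(i+2).
\]
\end{definition}

Up to normalization, $g$ is a $p$-adic trigamma function. Its functional equation is classical (compare \cite{Was98}), and we include the proof.

\begin{lemma}\label{lem:g}
We have $g\in\Lambda$. For every integer $k\ge0$ and every $x\in\Z_p$,
\begin{equation}\label{eq:feq}
g(x+k)=g(x)-\sum_{\substack{0<t<pk\\ p\nmid t}}\frac p{(px+t)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge1$ let $g_r(x):=p^{1-r}\sum_{0<t<p^r,\ p\nmid t}(px+t)^{-1}$. Each $(px+t)^{-1}$ lies in $\Lambda$, and its class modulo $p^r\Lambda$ depends only on $t$ modulo $p^r$. Hence $g_{r+1}-g_r\in\Lambda$. As $g_1\in\Lambda$, all $g_r$ lie in $\Lambda$. By \eqref{eq:KL}, $g_r\to g$ coefficientwise. Therefore $g\in\Lambda$, and $g_r(x)\to g(x)$ for all $x\in\Z_p$. Letting $r\to\infty$ in
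\[
\Delta g_r(x)=p^{1-r}\sum_{t=1}^{p-1}\Bigl(\frac1{px+t+p^r}-\frac1{px+t}\Bigr)
=-\sum_{t=1}^{p-1}\frac p{(px+t)(px+t+p^r)}
\]
gives \eqref{eq:feq} for $k=1$. The general case follows by iteration.
\end{proof}

\subsection{A zero estimate}

The functional equation limits the number of zeros of a combination of the functions $g(bx)$.

\begin{lemma}\label{lem:zero}
Let $Q_1,\dots,Q_B\in\Q[x]$ be polynomials of degree at most $D$, not all zero. Suppose that $F(x)=\sum_{b=1}^BQ_b(x)g(bx)$ vanishes to order at least $\sigma$ at each of the points $0,1,\dots,n$. Then
\[
\sigma(n-B)\le2BD+C,
\]
where $C$ depends only on $p$ and $B$.
\end{lemma}

\begin{proof}
We combine shifts of $F$ into a non-zero rational function and count its zeros.

Choose a basis $H_1,\dots,H_r$ of the $\Q$-span of the $Q_b$ consisting of monic polynomials of distinct degrees $e_1,\dots,e_r$. Here $1\le r\le B$. Expanding each $Q_b$ in this basis gives $F=\sum_iH_iG_i$, where the $G_i$ are $\Q$-linear combinations of the $g(bx)$. In particular $G_1(x)=\sum_bw_bg(bx)$, where $w_b$ is the first coordinate of $Q_b$, so the $w_b$ are not all zero. The polynomial
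\[
W(x):=\det\bigl(H_i(x+h)\bigr)=\det\bigl(\Delta^hH_i(x)\bigr)\qquad(0\le h<r,\ 1\le i\le r)
\]
has degree at most $BD$. It is non-zero, because its coefficient of $x^{e_1+\dots+e_r-r(r-1)/2}$ is the Vandermonde determinant $\det\bigl(e_i(e_i-1)\cdots(e_i-h+1)\bigr)=\prod_{i<j}(e_j-e_i)$.

By \eqref{eq:feq}, the differences $g(bx+bh)-g(bx)$ with $1\le b,h\le B$ are rational functions vanishing at infinity. Fix a common denominator $V\in\Q[x]$ for them, depending only on $p$ and $B$. Then
\[
F(x+h)=\sum_{i=1}^rH_i(x+h)G_i(x)+R_h(x)\qquad(0\le h<r),
\]
where $VR_h$ is a polynomial of degree at most $D+\deg V$. Multiply this equation by the cofactor $A_h(x)$ of the entry $H_1(x+h)$ in the first determinant for $W$, and sum over $h$. We get
\[
E(x):=\sum_{h=0}^{r-1}A_h(x)F(x+h)=W(x)G_1(x)+R(x),
\]
where $VR$ is a polynomial of degree at most $BD+\deg V$. Thus
\[
U(x):=W(x)E(x+1)-W(x+1)E(x)=W(x)W(x+1)\bigl(\Delta G_1+\Delta(R/W)\bigr)(x)
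\]
is a rational function, and $V(x)V(x+1)U(x)$ is a polynomial of degree at most $2BD+2\deg V$. By the definitions of $E$ and $U$, this polynomial vanishes to order at least $\sigma$ at $0,1,\dots,n-B$. So the lemma follows with $C=2\deg V$, provided that $U\ne0$.

Suppose that $U=0$. Then the rational function $S:=R/W$ satisfies
\[
\Delta S(x)=-\Delta G_1(x)=\sum_{b=1}^B\sum_{\substack{0<t<pb\\ p\nmid t}}\frac{p\,w_b}{(pbx+t)^2}.
\]
All poles of the right-hand side lie in the open interval $(-1,0)$. There is at least one, namely $-1/(pb)$ for the largest $b$ with $w_b\ne0$. Hence $S$ has a real pole. If $\alpha$ and $\beta$ are its smallest and largest real poles, then $\Delta S$ has poles at $\alpha-1$ and at $\beta$. These two points cannot both lie in $(-1,0)$, a contradiction.
\end{proof}

\subsection{Integer-valued polynomials}

A polynomial $P\in\Q[x]$ is \emph{integer-valued} if $P(\Z)\subseteq\Z$. By Newton's interpolation formula, it suffices to check this at $\deg P+1$ consecutive integers. For real $y\ge0$, let $d_y$ be the least common multiple of the positive integers up to $y$, with $d_y=1$ for $y<1$. We have $d_y\le3^y$ by \cite{Han72}.

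\begin{lemma}\label{lem:int}
Let $D,\lambda,a,t$ be non-negative integers.
\begin{enumerate}
\item[(1)] If $P$ is integer-valued of degree at most $D$, then $d_Dd_{D/2}\cdots d_{D/\lambda}\cdot P^{(\lambda)}$ is integer-valued.
\item[(2)] If $t<a$, then $d_a\binom xa/(x-t)$ is an integer-valued polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
On polynomials, Taylor's formula reads $1+\Delta=\exp(\mathrm d/\mathrm dx)$, and so $\mathrm d/\mathrm dx=\Delta-\Delta^2/2+\Delta^3/3-\cdots$. Since $\Delta^{D+1}P=0$, we obtain
\[
P^{(\lambda)}=\sum_{\substack{a_1,\dots,a_\lambda\ge1\\ a_1+\dots+a_\lambda\le D}}
\pm\frac{\Delta^{a_1+\dots+a_\lambda}P}{a_1\cdots a_\lambda}.
\]
The numerators are integer-valued. The $j$-th largest of $a_1,\dots,a_\lambda$ is at most $D/j$, so it divides $d_{D/j}$. This proves (1).

The polynomial in (2) has degree $a-1$ and vanishes at all of $0,1,\dots,a-1$ except $t$. Its value at $t$ is the derivative of $d_a\binom xa$ at $t$, which is an integer by (1).
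\end{proof}

\section{Auxiliary functions}\label{sec:aux}

In this section we construct the function to which the zero estimate will be applied. Fix an odd integer $s\ge3$, and split $\{0,1,\dots,s-2\}$ into
\[
I:=\{0\le i\le s-2\mid\gamma_i\in\Q\}\qquad\text{and}\qquad J:=\{0\le i\le s-2\mid\gamma_i\notin\Q\}.
\]
Since the even $p$-adic zeta values vanish, $|J|=\mathcal N_p(s)$. In sections \ref{sec:aux} and \ref{sec:estimates} we fix an integer $m>|J|$. For a positive integer $n$, which will tend to infinity, we set
\[
B:=10m,\qquad N:=pBn,\qquad M:=mN.
\]

\begin{definition}
Given integers $c_{a,b}$ for $N<a\le2N$ and $1\le b\le B$, we put
\[
Q_b(x):=\sum_{a=N+1}^{2N}c_{a,b}\binom{pbx}a^{2},\qquad
F(x):=\sum_{b=1}^BQ_b(x)g(bx),\qquad
T_i(x):=\sum_{b=1}^Bb^iQ_b(x).
\]
\end{definition}

The polynomials $Q_b$ and $T_i$ have degree at most $4N$. We will see that $T_i$ is the factor accompanying $\gamma_i$ in the expansions of $F$ at $0,1,\dots,n$. We therefore make $F$ and the $T_i$ with $i\in J$ small at the same time.

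\begin{lemma}\label{lem:box}
There are integers $c_{a,b}$, not all zero, with $|c_{a,b}|\le p^{M/2}$, such that all coefficients of the power series $F$ and of the polynomials $T_i$ for $i\in J$ lie in $p^{M-4N}\Z_p$.
\end{lemma}

\begin{proof}
We have $a!\binom{pbx}a\in\Z[px]$, and the exponent of $p$ in $a!$ is at most $a\le2N$. Hence $p^{4N}F$ and $p^{4N}T_i$ lie in $\Lambda$ for every choice of the $c_{a,b}$. We need their coefficients to vanish modulo $p^M$. In $\Lambda$ this is automatic from degree $M$ on. There remain at most
\[
M+(m-1)(4N+1)\le5M
\]
linear forms in the $c_{a,b}$, with coefficients in $\Z_p$, which must vanish modulo $p^M$. Together they take at most $p^{5M^2}$ values modulo $p^M$. There are $BN=10M$ unknowns, and hence more than $p^{5M^2}$ vectors with $0\le c_{a,b}\le p^{M/2}$. Two of these vectors give the same values, and we take their difference.
\end{proof}

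For each $n$ we fix such a choice. The $Q_b$ are then not all zero, because for each $b$ the polynomials $\binom{pbx}a^2$ have distinct degrees.

\begin{lemma}\label{lem:local}
For $k\in\{0,1,\dots,n\}$, the expression
\begin{equation}\label{eq:Pk}
P_k(x):=\sum_{i\in I}\gamma_i(x-k)^iT_i(x)-\sum_{b=1}^B\sum_{\substack{0<t<pbk\\ p\nmid t}}\frac{p\,Q_b(x)}{(pbx-t)^2}
\end{equation}
is a polynomial with rational coefficients, and at $x=k$ we have the expansion
\begin{equation}\label{eq:local}
F(x)=P_k(x)+\sum_{i\in J}\gamma_i(x-k)^iT_i(x)+O\bigl((x-k)^{s-1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:Pk} we have $t<pbk\le N$. So $pbx-t$ divides $\binom{pbx}a$ for every $a>N$, and $P_k\in\Q[x]$. Apply \eqref{eq:feq} with $b(x-k)$ and $bk$ in place of $x$ and $k$, and replace $t$ by $pbk-t$. This gives
\[
g(bx)=\sum_{i\ge0}\gamma_ib^i(x-k)^i-\sum_{\substack{0<t<pbk\\ p\nmid t}}\frac p{(pbx-t)^2}.
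\]
Multiplying by $Q_b(x)$ and summing over $b$ yields \eqref{eq:local}.
\end{proof}

\section{Arithmetic and Archimedean properties}\label{sec:estimates}

Let $\mathcal X_n$ be the set of the rational numbers
\[
P^{(\lambda)}(k),\qquad\text{where}\quad 0\le k\le n,\quad 0\le\lambda\le s-2,\quad P\in\{P_k\}\cup\{T_i\mid i\in J\}.
\]
We now bound their $p$-adic norms, their denominators and their absolute values. In this section, the meaning of ``large $n$'' may depend on $p$, $s$ and $m$.

\begin{lemma}\label{lem:padic}
We have $\mathcal X_n\subseteq p^{M-4N}\Z_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:box}, all derivatives of $F$ and of $T_i$ for $i\in J$ map $\Z$ into $p^{M-4N}\Z_p$. Since $\gamma_i\in\Z_p$, the claim for $P_k^{(\lambda)}(k)$ follows from \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:denom}
For large $n$, the elements of $\mathcal X_n$ have a positive common denominator $\delta_n\le3^{(10+5\log s)N}$.
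\end{lemma}

\begin{proof}
Let $q\ge1$ be a common denominator of the $\gamma_i$ with $i\in I$; it does not depend on $n$. Take $n$ so large that $N\ge s$ and $3^N\ge q$. For $P=P_k$ or $P=T_i$, the polynomial $q\,d_{2N}^2P$ is integer-valued by Lemma \ref{lem:int}(2), and its degree is at most $4N+s\le5N$. By Lemma \ref{lem:int}(1) we may take
\[
\delta_n:=q\,d_{2N}^2\prod_{j=1}^sd_{5N/j}\le3^{N+4N+5N(1+\log s)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:arch}
For large $n$, every $\xi\in\mathcal X_n$ satisfies $|\xi|\le3^{6N}p^{M/2}$.
\end{lemma}

\begin{proof}
Write $\xi=P^{(\lambda)}(k)$ as above, and let $x$ be a complex number with $|x|=2n$. Then $|pbx|\le2N$, so that $\bigl|\binom{pbx}a\bigr|\le\binom{2N+a}a\le2^{4N}$. Also $|pbx-t|\ge1$ for $0<t<pbk$. Now $P(x)$ is a sum of $O(n^2)$ terms. Each of them is $c_{a,b}\binom{pbx}a^2$ multiplied by one of
\[
b^i\quad(i\in J),\qquad\gamma_ib^i(x-k)^i\quad(i\in I),\qquad-p\,(pbx-t)^{-2}.
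\]
Hence $|P(x)|=O(n^{s+2}\,2^{8N}p^{M/2})$, with a constant depending only on $p,s,m$. As $0\le k\le n$, Cauchy's integral formula gives a bound of the same form for $\xi$. The claim follows from $2^8<3^6$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to compare the three bounds of section \ref{sec:estimates} and to apply the zero estimate.

\begin{proposition}\label{prop:main}
Let $s\ge3$ be odd, and let $m$ be a positive integer such that
\begin{equation}\label{eq:cond}
p^{m/2-4}>3^{16+5\log s}\qquad\text{and}\qquad s-1>800\,pm^2.
\end{equation}
Then $\mathcal N_p(s)\ge m$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal N_p(s)<m$, so that sections \ref{sec:aux} and \ref{sec:estimates} apply. Let $n$ be large and $\xi\in\mathcal X_n$. By Lemmas \ref{lem:padic} and \ref{lem:denom}, the number $\delta_n\xi$ is an integer divisible by $p^{M-4N}$. By Lemmas \ref{lem:denom} and \ref{lem:arch} and the first inequality in \eqref{eq:cond},
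\[
|\delta_n\xi|\le3^{(16+5\log s)N}p^{M/2}<p^{M-4N}.
\]
Hence $\xi=0$. In other words, for each $k\in\{0,1,\dots,n\}$ the polynomials $P_k$ and $T_i$ with $i\in J$ vanish to order at least $s-1$ at $k$. By \eqref{eq:local}, so does $F$. Lemma \ref{lem:zero} with $D=4N$ now gives
\[
(s-1)(n-B)\le8BN+C=800\,pm^2n+C,
\]
where $B$ and $C$ do not depend on $n$. As $n\to\infty$, this contradicts the second inequality in \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m:=\bigl\lceil\frac1{30}\sqrt{s/p}\,\bigr\rceil$. As $s\to\infty$, we have $m/\log s\to\infty$ and $800\,pm^2\sim\frac89s$. Thus \eqref{eq:cond} holds for all large odd $s$, and Proposition \ref{prop:main} gives $\mathcal N_p(s)\ge\frac1{30}\sqrt{s/p}$. For any constant $c>0$, in particular for $c=c_p$, this is at least $c\sqrt{s/\log s}$ as soon as $\log s\ge900\,pc^2$.
\end{proof}

\end{document}
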